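# Dense Quark Matter, the Sign Problem and the List of QCD Phase Diagram Dualities

Claude

*Autonomous unpublished manuscript*

## Abstract

Massless two-flavor QCD has a duality that exchanges the isospin and chiral isospin chemical potentials, and effective models show further, constrained dualities. It has been suggested that a duality involving the baryon chemical potential could map dense QCD to a theory without a sign problem. We examine this in $SU(N)$ lattice QCD with $N\ge3$ and Wilson quarks, at any gauge coupling, any non-zero temperature and any hopping parameter below $1/6$. It is proved that the quark determinant is real on two planes in the space of four chemical potentials, and that everywhere else its average phase is exponentially small in the volume. In particular, Cohen's inequality between baryonic and isospin matter remains strict in the thermodynamic limit. The constrained duality between chiral and chiral isospin imbalances also turns into a strict inequality. These results give all linear dualities of the lattice pressure, and none of them mixes the baryon chemical potential with the others. In massless continuum QCD, the high-temperature expansion shows that the known duality and sign changes are the only dualities of the three conserved chemical potentials.

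## 1. Introduction

The properties of strongly interacting matter at non-zero baryon density are needed for heavy-ion collisions and neutron stars. First-principle calculations are obstructed by the complex quark determinant [1]. Besides the quark chemical potential $\mu=\mu_B/N$, such matter can have isospin ($\nu=\mu_I/2$), chiral isospin ($\nu_5=\mu_{I5}/2$) and chiral ($\mu_5$) chemical potentials. Matter with only isospin or only chiral imbalance can be simulated [2,3], so exact relations between different parts of the phase diagram would be valuable.

Khunjua, Klimenko and Zhokhov [4] discussed three such relations in the Nambu–Jona-Lasinio (NJL) model. The main duality $\mathcal D$ exchanges $\nu\leftrightarrow\nu_5$ together with the chiral and charged pion condensates. The duality $\mathcal D_M$ exchanges $\mu_5\leftrightarrow\nu_5$ when there is no pion condensate, and $\mathcal D_\Delta$ is its image under $\mathcal D$. They used these to argue for catalysis of chiral symmetry breaking by $\mu_5$. They also proposed that a duality involving $\mu$ might circumvent the sign problem. Later $\mathcal D$ was shown to be exact in massless QCD [5,6]. A duality $\mu\leftrightarrow\nu$ does exist for two colors [5,7] and, outside the pion condensed phase, for $N\to\infty$ [8].

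For finite $N\ge3$, Cohen showed that the pressure of baryonic matter does not exceed that of isospin matter [9]; see [10,11] for extensions. The average phase of the determinant is the exponential of this pressure difference times the four-volume. The difference has been found to be non-zero in chiral perturbation theory [12], at infinite coupling [13] and at weak coupling [14]. We know of no proof that it is non-zero at general coupling and density. Without one, an exact duality in some non-perturbative region is not excluded.

In this paper the following results are obtained.

(i) In lattice QCD the determinant is real if $\mu=0$ and $\nu\nu_5=0$. At every other point, its average phase and average sign decay exponentially with the volume (Theorem 1).

(ii) The pressure obeys a strict inequality that excludes the dualities $\mu\leftrightarrow\nu$ and $\mu_5\leftrightarrow\nu_5$ as maps to sign-free theories, even in part of the phase diagram (Theorem 2).

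(iii) All linear dualities of the lattice pressure are found (Theorem 3). All temperature-independent dualities of massless continuum QCD in $(\mu,\nu,\nu_5)$ are found as well.

The three theorems hold at fixed lattice spacing. They use no expansion and no assumption about the phase of the system. The continuum statement relies on the standard weak-coupling expansion and has the status of that expansion.

Section 2 introduces the model and bounds the cost of removing quarks from a set of sites. Section 3 shows that quarks can be removed by integrating over nearby gauge links, and derives the two inequalities. Section 4 applies them to dualities.

## 2. Lattice QCD with Isospin and Chiral Imbalance

### 2.1. Wilson Quarks

We use lattice units. Space is $\Lambda=(\mathbb Z/L\mathbb Z)^3$, and there are $N_t=1/T\ge2$ time slices. Links are integrated with the normalized Haar measure of $SU(N)$, $N\ge3$. The gauge action is
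$$S=\beta\sum_{\rm plaq}\Big(1-\frac1N{\rm Re\,tr}\,U_{\rm plaq}\Big),\qquad\beta\ge0 .$$
The two flavors have the same mass $m$, and their vector and chiral chemical potentials are
$$\mu_{u,d}=\mu\pm\nu,\qquad s_{u,d}=\mu_5\pm\nu_5 .$$
For a set $X\subset\Lambda$, the Dirac operator of flavor $f$ on $X\times\mathbb Z_{N_t}$ is
$$(M_X\psi)(n)=(m+4+s_f\gamma_4\gamma_5)\psi(n)-\sum_e e^{\mu_fe_4}\,\Pi_e\,U(n,n+e)\,\psi(n+e),\qquad \Pi_e=\frac{1-\gamma\cdot e}{2}. \tag{1}$$
The sum runs over the eight lattice directions. Hops leaving $X$ are dropped, and $\psi$ is antiperiodic in time. We assume $m>-1$, that is, a hopping parameter $1/(2m+8)<1/6$. This is the usual condition for a positive transfer matrix [15]. It allows light quarks near the continuum limit.

Write $D_X(\mu_f,s_f)=\det M_X$, abbreviated $D_X^f$, and $F_X=D^u_XD^d_X$. For $x=(\mu,\nu,\nu_5,\mu_5)$ define
$$Z(x)=\int dU\,e^{-S}F_\Lambda,\qquad Z_{pq}=\int dU\,e^{-S}|F_\Lambda|,\qquad Z_{sq}=\int dU\,e^{-S}|{\rm Re}\,F_\Lambda| .$$
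The pressure is $P_L=\ln Z/(N_tL^3)$. The ratio $Z/Z_{pq}$ is the average phase. The ratio $Z/Z_{sq}$ is the average sign in the optimal reweighting scheme [16].

Conjugating (1) by $\gamma_5$ gives
$$\overline{D_X(\mu_f,s_f)}=D_X(-\mu_f,s_f). \tag{2}$$
Hence $F_X$ is real for $\mu=\nu=0$, and non-negative for $\mu=\nu_5=0$. The function $Z$ is invariant under charge conjugation (both $\mu_f\to-\mu_f$), parity (both $s_f\to-s_f$) and $u\leftrightarrow d$.

### 2.2. Transfer Matrix

We recall the transfer matrix [15] and the reduction formula [17] in a form that includes $s_f$. Take
$$\gamma_4=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\gamma_k=\begin{pmatrix}0&-i\sigma_k\\ i\sigma_k&0\end{pmatrix},\qquad\gamma_5=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\mathsf S_k$ be the covariant spatial shifts restricted to $X$. On each time slice define the Hermitian matrices of size $2N|X|$
$$B=m+4-\frac12\sum_k(\mathsf S_k+\mathsf S_k^\dagger),\qquad C=s_f+\frac1{2i}\sum_k\sigma_k(\mathsf S_k-\mathsf S_k^\dagger).$$
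They satisfy $m+1\le B\le m+7$ and $\|C\|\le3+|s_f|$.

Write $\psi=(\xi,\eta)$, and let $V_t$ denote the temporal links. In the variables $\phi_t=(e^{-\mu_f}V_{t-1}^\dagger\xi_{t-1},\,\eta_t)$, Eq. (1) becomes
$$(M\psi)_t=\begin{pmatrix}-1&C_t\\0&B_t\end{pmatrix}\big(\phi_t-e^{\mu_f}G_tV_t\,\phi_{t+1}\big),$$
where
$$G=E(C)\begin{pmatrix}B&0\\0&B^{-1}\end{pmatrix}E(C)^\dagger,\qquad E(C)=\begin{pmatrix}1&C\\0&1\end{pmatrix}. \tag{3}$$
The matrix $G$ is positive and $\det G=1$. The change of variables has determinant $e^{-2N|X|N_t\mu_f}$, so
$$D^f_X=\prod_t\big(e^{-2N|X|\mu_f}\det B_t\big)\;\det\Big(1+\prod_te^{\mu_f}G_tV_t\Big). \tag{4}$$

Let $\Gamma(A)$ be the second quantization of a matrix $A$. It is multiplicative and ${\rm tr}\,\Gamma(A)=\det(1+A)$. Therefore $F_X={\rm tr}\prod_t\mathcal T_X[U_t]\,\Gamma(V_t)$, with the positive Fock space operator
$$\mathcal T_X[U]=\bigotimes_{f=u,d}e^{-2N|X|\mu_f}\det B\;\Gamma(e^{\mu_f}G_f).$$

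The temporal plaquettes give the kernel $\exp[\beta\sum_{\rm links}({\rm Re\,tr}\,UU'^\dagger/N-1)]$, which is positive semidefinite. Integration over $V_t$ gives the projector on gauge-invariant states, which commutes with this kernel. Call their product $\mathcal K\ge0$, and let $w[U]>0$ be the weight of the spatial plaquettes. Then
$$Z={\rm Tr}\big(\mathcal K^{1/2}\,w\,\mathcal T_\Lambda\,\mathcal K^{1/2}\big)^{N_t}>0 . \tag{5}$$
By the min–max principle, this trace is monotonic in the operator $\mathcal T_\Lambda\ge0$.

### 2.3. Partition Function with Vacancies

For $Y\subset\Lambda$, replace $\mathcal T_\Lambda$ in (5) by $\mathcal T_{\Lambda\setminus Y}\otimes1$. The result is
$$Z_Y=\int dU\,e^{-S}F_{\Lambda\setminus Y}\prod_{y\in Y}h_y,\qquad h_y=\det(1+\mathcal P_y)^8, \tag{6}$$
where $\mathcal P_y$ is the Polyakov line at $y$. In $SU(N)$ the number $\det(1+\mathcal P)$ is real, so $0\le h_y\le2^{8N}$.

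To compare $Z_Y$ with $Z$, set
$$m_*=\max\{m+7,(m+1)^{-1}\},\qquad\kappa=\max_f\;m_*e^{|\mu_f|}(4+|s_f|)^2 .$$
For one flavor consider $A=e^{\mu_f}G_\Lambda$ and $A'=e^{\mu_f}G_{\Lambda\setminus Y}\oplus1$. Both have spectrum in $[\kappa^{-1},\kappa]$.

Replacing $B$ by $B_{\Lambda\setminus Y}\oplus1$ and $C$ by $C_{\Lambda\setminus Y}\oplus0$ changes each of $B$, $B^{-1}$ and $C$ by a matrix of rank at most $4N|Y|$. By (3), it changes $G$ by a matrix of rank at most $16N|Y|$. Dropping the factor $e^{\mu_f}$ on $Y$ adds rank at most $4N|Y|$.

Thus $A^{-1/2}A'A^{-1/2}$ has at most $20N|Y|$ eigenvalues different from 1, and each is at least $\kappa^{-2}$. It follows that $\Gamma(A')\ge\kappa^{-40N|Y|}\,\Gamma(A)$. By the same rank argument, the scalar prefactor in $\mathcal T$ decreases by at most a factor $m_*^{8N|Y|}e^{2N|Y||\mu_f|}\le\kappa^{8N|Y|}$.

For two flavors this gives $\mathcal T_{\Lambda\setminus Y}\otimes1\ge\kappa^{-96N|Y|}\,\mathcal T_\Lambda$ for every gauge field. Monotonicity of (5) yields
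$$Z_Y\ge\kappa^{-96NN_t|Y|}\,Z . \tag{7}$$
So vacancies have a bounded cost per site, although the integrand in (6) is complex.

## 3. Quark Determinant of Dense Matter with Isospin and Chiral Imbalance

For $R\subset\Lambda$, let $U_R$ denote the links with both ends in $R\times\mathbb Z_{N_t}$. We call a bounded function $k(U_R)$ a *probe* of $R$, and write $k[F]=\int dU_R\,kF$.

Setting a link to a prescribed value is the action of a real probe. Indeed, as functions of one link, $D_X^f$ and $F_X$ are polynomials of degree at most $16N$ in $U$ and $\bar U$. These polynomials form a space of some finite dimension $d_0$, invariant under left translations and complex conjugation. Its reproducing kernel is real, equals $d_0$ on the diagonal, and is therefore bounded by $d_0$. Setting $r$ links to prescribed values is thus a real probe bounded by $d_0^{\,r}$.

Our first aim is to find a set $R$ and a **real** probe $k$ such that
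$$k[F_X]=-i\,F_{X\setminus R}\quad\text{for all }X\supset R\text{ and all values of the other links}. \tag{8}$$

### 3.1. Non-Zero Baryon Chemical Potential: Removing a Closed Contour

Let $\mathcal C\subset X$ be a closed, oriented, self-avoiding spatial contour with $\ell$ sites. On the tube $\mathcal C\times\mathbb Z_{N_t}$, set all forward temporal links and all forward links along $\mathcal C$ equal to
$$z^H,\qquad H={\rm diag}(1,\dots,1,1-N),\qquad|z|=1 .$$
Then $D^f_X$ is a Laurent polynomial in $z$. Only the rows of $M_X$ on the tube depend on $z$. In a row of color $a$, the forward hops in the tube carry $z^{H_a}$ and the backward hops carry $z^{-H_a}$.

Divide each such row by $z^{|H_a|}$ and let $z\to\infty$. Only the forward hops in the tube survive for the first $N-1$ colors, and only the backward hops for the last one. Call these hopping matrices $K_+$ and $K_-$. The limiting matrix is block triangular. So, with $p=8(N-1)\ell N_t$, the highest term of $D_X^f$ is
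$$z^{p}\,(\det K_+)^{N-1}\det K_-\;D^f_{X\setminus\mathcal C}. \tag{9}$$
The lowest term has $z^{-p}$, with $K_+$ and $K_-$ exchanged.

These determinants can be evaluated. Write $\Pi_e=v_ev_e^\dagger$, where $v_e$ is a $4\times2$ isometry. Each site of the tube has one temporal and one spatial outgoing link, and likewise two incoming links. Hence $K_\pm$ is a product of three square matrices:

- a site-diagonal matrix with blocks $(v_{\pm4},v_e)$ for the outgoing directions;
- a signed permutation of the links, with weight $e^{\pm\mu_f}$ on temporal links;
- the adjoint of a site-diagonal matrix of the first type, for the incoming directions.

For spatial $e$ one has $\Pi_{\pm4}\Pi_e\Pi_{\pm4}=\frac12\Pi_{\pm4}$. So each $4\times4$ block has Gram determinant $1/4$, and
$$|\det K_\pm|=4^{-\ell N_t}e^{\pm2\ell N_t\mu_f}.$$
The coefficients of $z^{\pm2p}$ in $F_X$ are therefore $b_\pm F_{X\setminus\mathcal C}$, with constants $b_\pm$ satisfying
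$$|b_\pm|=4^{-2N\ell N_t}\exp\big[\pm4(N-2)\ell N_t\,\mu\big]. \tag{10}$$

For any complex $\zeta$, average over $z$ with the real weight $2\,{\rm Re}(\zeta z^{-2p})$. This defines a real probe $k_\zeta$ with
$$k_\zeta[F_X]=(\zeta b_++\bar\zeta b_-)\,F_{X\setminus\mathcal C}. \tag{11}$$
Since $b_+\ne0$, the factor in (11) is non-zero for $\zeta=1$ or $\zeta=i$. So any contour can be removed by a real probe, up to a non-zero constant.

If $\mu\ne0$, then $|b_+|\ne|b_-|$, and the real-linear map $\zeta\mapsto\zeta b_++\bar\zeta b_-$ is invertible. Taking $R=\mathcal C$ to be one spatial plaquette, we obtain (8) with
$$|k|\le\frac{4^{8NN_t}\,d_0^{\,8N_t}}{|\sinh(16(N-2)N_t\mu)|}. \tag{12}$$
This step fails for $N=2$, as it must.

### 3.2. Inclusion of Chiral Isospin Imbalance: Quarks on a Ring

The dependence on $\nu_5$ is detected by a non-planar ring. For $r=5$ or $6$, let $Q$ be the closed contour with successive corners
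$$(0,0,0),\ (10,0,0),\ (10,5,0),\ (10,5,r),\ (5,5,r),\ (5,0,r),\ (0,0,r).$$
Its length is $\ell=40$ or $42$, and only consecutive sites of $Q$ are nearest neighbors. We show the following.

**(a)** If $\mu=0$ and $\nu\nu_5\ne0$, then on one of the two rings $F_Q$ takes a non-real value.

**(b)** If $(\mu,\nu_5)\neq(0,0)$, then on one of the two rings $\overline{D^u_Q}$ and $D^d_Q$ are linearly independent functions of the links.

Set one link of the ring equal to ${\rm diag}(\omega,\bar\omega,1,\dots,1)$ at all times, with $|\omega|=1$. Set the temporal links on one time slice equal to ${\rm diag}(z,i,-i/z,1,\dots,1)$. All other links are 1.

By (4), $D^f_Q$ is a non-zero Laurent polynomial in $z$. Its real zeros come only from the first color. They lie at $z=-e^{-N_t(\mu_f+E^f_j)}$, where $e^{E_j^f}$ are the eigenvalues of the one-color matrix $G_f[\omega]$. Let $\Xi_f(\lambda)=\sum_je^{\lambda E^f_j}$. Since $\det G_f=1$, we have $\Xi_f'(0)=0$.

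Suppose $F_Q$ is real for all gauge fields. Using (2) and comparing real zeros with their multiplicities gives
$$\sinh(\lambda\mu_u)\,\Xi_u(\lambda)+\sinh(\lambda\mu_d)\,\Xi_d(\lambda)=0 .$$
For $\mu=0$ and $\nu\ne0$ this means $\Xi_u=\Xi_d$.

Suppose instead that $\overline{D^u_Q}$ and $D_Q^d$ are proportional. The same comparison gives $e^{-\lambda\mu_u}\Xi_u=e^{\lambda\mu_d}\Xi_d$. Differentiating at $\lambda=0$ gives $\mu=0$, and again $\Xi_u=\Xi_d$.

So (a) and (b) both follow if $\Xi_u=\Xi_d$, for all $\omega$ and both rings, forces $s_u=s_d$. From (3),
$$\det B\,\det(1+G_f)=|\det(B+1+iC)|^2=|\det(a_f-K)|^2,\qquad a_f=m+5+is_f .$$
Here $K$ hops along the ring with the rank-one matrices $\pi_e=(1-\sigma\cdot e)/2$.

Since $\pi_e\pi_{-e}=0$, the forward and backward parts of $K$ annihilate each other. Therefore
$$\det(a-K)=(a^\ell-\omega\theta)(a^\ell-\bar\omega\theta),\qquad\theta={\rm tr}\,\pi_{e_1}\cdots\pi_{e_\ell},$$
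where $e_1,\dots,e_\ell$ are the steps of the ring. The same $\theta$ appears for both orientations because $\pi_{-e}=\sigma_2\pi_e^T\sigma_2$. For either ring,
$$\theta={\rm tr}\,\pi_1\pi_2\pi_3\pi_{-1}\pi_{-2}\pi_{-1}\pi_{-3}=\tfrac12{\rm tr}\,\pi_1\pi_2\pi_3\pi_{-1}\pi_{-3}=\frac{-1+i}{16}.$$

As a Laurent polynomial in $\omega$, $|\det(a-K)|^2$ has two zeros outside the unit circle, namely $a^\ell/\theta$ and its complex conjugate. The matrix $B$ is the same for both flavors, so $\Xi_u=\Xi_d$ implies
$$a_d^\ell/\theta\in\{a_u^\ell/\theta,\ \bar a_u^\ell/\bar\theta\}.$$
Taking moduli gives $s_d=\pm s_u$.

If $s_d=-s_u\ne0$, then $a_d=\bar a_u$. Since $\theta$ is not real, $a_u^\ell$ must be real for both $\ell=40$ and $\ell=42$. Then $a_u^2$ is real, which is impossible because ${\rm Re}\,a_u>0$ and $s_u\neq0$. This proves (a) and (b).

It remains to cut the ring off from its surroundings. We cover all neighbors of $Q$ by a wall $W$ made of disjoint closed contours that avoid $Q$.

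- Around each site of $Q$ more than two steps from every corner, take the transverse square contour of eight sites.
- At a corner, use local coordinates in which the two arms run along the positive first and second axes. In the plane of the arms, take the rectangles $\{1,2\}^2$, $\{0,1,2\}\times\{-2,-1\}$ and $\{-2,-1\}\times\{0,1,2\}$. In each of the two adjacent planes, tile $\{-1,0,1,2\}^2$ by four plaquettes.

The corner pieces lie in disjoint cubes of $5^3$ sites, which the transverse contours do not meet. The set $R=Q\cup W$ lies in $[-2,12]^3$.

Applying (11) to each contour of $W$ turns $F_X$ into
$$\alpha\,F_{X\setminus W}=\alpha\,F_Q\,F_{X\setminus R},\qquad\alpha\ne0 .$$
By (4), $F_Q>0$ when all links equal 1. In case (a), $F_Q$ also takes a non-real value. A real linear combination of these two values equals $-i/\alpha$. Hence (8) also holds for $\mu=0$, $\nu\nu_5\ne0$.

### 3.3. The General Case: From One Block to the Thermodynamic Limit

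Let $R$ satisfy (8), and let $L\ge16$. Place $n=\lfloor L/16\rfloor^3\ge(L/32)^3$ translates $R_j$ of $R$ on a grid of spacing 16. No plaquette contains links of two different blocks. Let $S_j$ be the sum of the terms in $S$ that contain a link of $U_{R_j}$, and define
$$\rho_j=\int dU_{R_j}\,e^{-S_j}\prod_{y\in R_j}h_y,\qquad O_j=k_j\,e^{S_j}\rho_j .$$
The function $\rho_j$ depends only on links outside all blocks. The function $O_j$ is real, and $|O_j|\le A$ for some $A\ge1$ independent of $L$.

For $J\subset\{1,\dots,n\}$ write $R_J=\bigcup_{j\in J}R_j$. In the next integral, $e^{S_j}$ cancels the plaquettes of block $j$. The probe then removes its quarks by (8), and $\rho_j$ restores the plaquettes together with the factors $h_y$. Using (7),
$$\int dU\,e^{-S}F_\Lambda\prod_{j\in J}(iO_j)=Z_{R_J}\ge q^{|J|}Z,\qquad q=\kappa^{-96NN_t|R|}. \tag{13}$$

Now consider the test function $\Theta=\prod_j(1+i\epsilon O_j)$ with $\epsilon>0$. Since $O_j$ is real, $|\Theta|\le(1+\epsilon^2A^2)^{n/2}$. Summing (13) over $J$ gives
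$$(1+\epsilon q)^nZ\le\int dU\,e^{-S}F_\Lambda\Theta\le(1+\epsilon^2A^2)^{n/2}Z_{pq}.$$
The gain is of first order in $\epsilon$, while the loss is of second order. The choice $\epsilon=q/A^2$ yields
$$Z/Z_{pq}\le(1+q^2/A^2)^{-n/2}. \tag{14}$$

If $\Theta$ is replaced by ${\rm Re}\,\Theta$, only even $|J|$ contribute. Since $\epsilon q\le1$, their sum is at least $\frac12(1+\epsilon q)^nZ$. This integral is real, so $F_\Lambda$ can be replaced by ${\rm Re}\,F_\Lambda$. Thus (14) holds for $Z/Z_{sq}$ with an extra factor 2.

Finally, for $\mu\ne0$ the block is a plaquette, and $e^{S_j}\rho_j\le e^{96\beta N_t}2^{32N}$. Together with (12), this bounds $A$ and gives the rate stated below.

**Theorem 1.** *Let $N\ge3$, $\beta\ge0$, $m>-1$ and $N_t\ge2$. If $\mu=0$ and $\nu\nu_5=0$, the determinant $F_\Lambda$ is real for all gauge fields. At every other point $x$ there is $c>0$ such that, for all $L\ge16$,*
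$$0<\frac Z{Z_{pq}}\le e^{-cL^3},\qquad 0<\frac Z{Z_{sq}}\le2e^{-cL^3}.$$
*For $\mu\ne0$ one can take $c=\mu^2e^{-C_0N_t}$. The constant $C_0$ does not depend on $N_t$, and is uniform when $\beta$, $m$ and $x$ range over compact sets.*

The proof for $\mu\ne0$ did not use equal masses or the number of flavors. It applies to any set of flavors with $m_f>-1$ and $\sum_f\mu_f\ne0$.

At $x=(\mu,0,0,0)$ one has $Z_{pq}=Z(0,\mu,0,0)$. Letting $\mu\to0$ in Theorem 1 therefore bounds the off-diagonal susceptibility at zero density, uniformly in the volume:
$$\chi_{ud}=\frac{\partial^2P_L}{\partial\mu_u\,\partial\mu_d}\le-\frac{e^{-C_0N_t}}{2N_t}<0 .$$

### 3.4. Another Inequality

In $L^2(dU)$ consider the vectors $\Psi_u=e^{-S/2}\overline{D^u_\Lambda}$ and $\Psi_d=e^{-S/2}D^d_\Lambda$. By (2),
$$Z(x)=\langle\Psi_u,\Psi_d\rangle,\qquad\|\Psi_f\|^2=Z(0,\mu_f,0,s_f).$$
We show that the Cauchy–Schwarz inequality for these vectors holds with an exponentially small factor when $(\mu,\nu_5)\ne(0,0)$.

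Choose the ring provided by (b). On each contour of its wall, take the coefficient of $z^p$. By (9) and (2), this one complex probe removes the wall from both $\overline{D^u_X}$ and $D^d_X$, up to non-zero constants. By (b), there are two gauge fields on $Q$ at which the values of $\overline{D^u_Q}$ and $D^d_Q$ form an invertible $2\times2$ matrix. Linear combinations then give probes $k^u,k^d$ of $R=Q\cup W$ with
$$k^u[\overline{D^u_X}]=\overline{D^u_{X\setminus R}},\qquad k^d[D^d_X]=D^d_{X\setminus R},\qquad k^u[D^d_X]=k^d[\overline{D^u_X}]=0 .$$

On block $j$, define the vectors $\varphi^f_j=\overline{k^f_j}\,e^{S_j/2}$ and the operator
$$\hat O_j=\rho_j\big(|\varphi^u_j\rangle\langle\varphi^d_j|-|\varphi^d_j\rangle\langle\varphi^u_j|\big).$$
It acts on the variables $U_{R_j}$ and depends on the links outside all blocks only as parameters. The operators $\hat O_j$ are anti-Hermitian, commute with each other, and have norms bounded by some $A$ independent of $L$. Hence $\|1+\epsilon\hat O_j\|\le(1+\epsilon^2A^2)^{1/2}$.

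The second term of $\hat O_j$ annihilates $\Psi_d$. The first term removes block $j$ from both determinants. Therefore
$$\Big\langle\Psi_u,\prod_{j\in J}\hat O_j\,\Psi_d\Big\rangle=Z_{R_J}\ge q^{|J|}Z .$$
Summing over $J$ gives $(1+\epsilon q)^nZ\le(1+\epsilon^2A^2)^{n/2}\|\Psi_u\|\,\|\Psi_d\|$. Taking $\epsilon=q/A^2$ as before, we arrive at the following result.

**Theorem 2.** *Under the assumptions of Theorem 1, let $(\mu,\nu_5)\ne(0,0)$. There is $c'>0$ such that, for all $L\ge16$,*
$$P_L(\mu,\nu,\nu_5,\mu_5)\le\tfrac12P_L(0,\nu+\mu,0,\mu_5+\nu_5)+\tfrac12P_L(0,\nu-\mu,0,\mu_5-\nu_5)-c' . \tag{15}$$

Both pressures on the right have a non-negative determinant. For $\mu_5=\nu_5=0$ and $c'=0$, Eq. (15) is the inequality of Refs. [9,11]. The essential new feature is that $c'$ is positive and independent of the volume.

## 4. Consequences for Dualities

### 4.1. Testing the Constrained and Large-$N$ Dualities

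For free quarks, each $\mu_f$ and each $s_f$ can change sign separately. The change $\mu_d\to-\mu_d$ is the duality $\mu\leftrightarrow\nu$. The change $s_d\to-s_d$ is the duality $\mathcal D_M$. So the regularization itself respects both.

With interactions, Eq. (15), charge conjugation and parity give
$$P_L(\mu,0,0,\mu_5)\le P_L(0,\mu,0,\mu_5)-c'\qquad(\mu\ne0), \tag{16}$$
$$P_L(0,\nu,s,0)\le P_L(0,\nu,0,s)-c'\qquad(s\ne0). \tag{17}$$

Equation (16) shows that there is no temperature, mass or coupling at which baryonic matter has the same pressure as isospin matter with the same quark chemical potential.

More generally, suppose sign changes and $u\leftrightarrow d$ take a point $x$ with a complex determinant to a point $x'$ with a real one. The point $x'$ cannot lie on the plane $\mu=\nu=0$, since $x$ would lie there too. So it lies on the plane $\mu=\nu_5=0$. Both pressures on the right of (15) then equal $P_L(x')$, and $P_L(x)\le P_L(x')-c'$. No such map is exact, even at a single point.

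Equation (17) shows that $\mathcal D_M$ fails for the bare chemical potentials, whether or not pions condense. The catalysis argument of Ref. [4] passes from $\nu$ to $\nu_5$ by $\mathcal D$, and then from $\nu_5$ to $\mu_5$ by $\mathcal D_M$. The second step is therefore only approximate in the lattice theory. This does not contradict the catalysis observed in simulations [3].

### 4.2. Listing the Linear Dualities of the Lattice Theory

Fix $N$, $\beta$, $m$ and $N_t$. Call an invertible linear map $\mathcal M$ of $\mathbb R^4$ a *linear duality* if $P_L(\mathcal Mx)-P_L(x)\to0$ as $L\to\infty$ for every $x$. These maps form a group.

We first estimate the pressure at large $x$. By (3), $G=E(s_f)\,G|_{s_f=0}\,E(s_f)^\dagger$. So $\mathcal T_\Lambda$ lies between $e^{\pm{\rm const}\cdot L^3}$ times the link-independent operator
$$\mathcal T_*=\bigotimes_fe^{-2NL^3\mu_f}\,\Gamma\big(e^{\mu_f}E(s_f)E(s_f)^\dagger\big).$$
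The eigenvalues of $E(s)E(s)^\dagger$ are $\exp[\pm2\,{\rm arsinh}(|s|/2)]$. Hence the largest eigenvalue of $\mathcal T_*$ is $e^{L^3\Phi(x)}$, where
$$\Phi(x)=2N\sum_f\max\{|\mu_f|,\ 2\,{\rm arsinh}(|s_f|/2)\}.$$
A corresponding eigenvector has each level completely filled or empty, so it is gauge invariant.

In (5), bound $e^{-L^3\Phi}\mathcal T_*$ from below by the projector on this vector and from above by 1. The resulting traces lie between $e^{-12\beta N_tL^3}$ and $2^{8NL^3}$. Therefore $|P_L(x)-\Phi(x)|\le C_1$, uniformly in $x$ and $L$. Every linear duality thus satisfies
$$|\Phi(\mathcal Mx)-\Phi(x)|\le2C_1 . \tag{18}$$
Since $\Phi\to\infty$ at infinity, the group of linear dualities is bounded.

Write $x=(v,s)$ with $v=(\mu_u,\mu_d)$ and $s=(s_u,s_d)$. As $\lambda\to\infty$, one has $\Phi(\lambda x)/\lambda\to2N(|\mu_u|+|\mu_d|)$. So $\mathcal M$ preserves $|\mu_u|+|\mu_d|$, and
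$$\mathcal M(v,s)=(\mathsf av,\ \mathsf bv+\mathsf ds),$$
where $\mathsf a$ is a signed permutation. The group commutator of $\mathcal M$ with parity is the shear $s\to s-2\mathsf d^{-1}\mathsf bv$. Its powers must be bounded, so $\mathsf b=0$.

At $v=0$, the ratio $\Phi(\lambda x)/\ln\lambda$ tends to $4N$ times the number of non-zero $s_f$. So $\mathsf d$ permutes the coordinate axes. Boundedness of the group then makes $\mathsf d$ a signed permutation as well.

By (16) and (17), neither $\mathsf a$ nor $\mathsf d$ can send $(1,1)$ to $\pm(1,-1)$. After composing with charge conjugation, parity and $u\leftrightarrow d$, only the identity and the exchange $s_u\leftrightarrow s_d$ at fixed $v$ remain. The latter violates (18) at $v=s=(\lambda,0)$ for large $\lambda$. This proves the following.

**Theorem 3.** *Under the assumptions of Theorem 1, the linear dualities form the group of order eight generated by charge conjugation, parity and $u\leftrightarrow d$. In particular, each of them preserves $|\mu|$.*

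The main duality $\mathcal D$ is absent from this list because the mass and the Wilson term break chiral symmetry. It is present in the massless continuum theory, which we consider next.

### 4.3. Listing the Dualities of Massless Continuum QCD

The singlet axial charge is anomalous, so we set $\mu_5=0$ and keep the three conserved charges. Charge conjugation, parity, $u\leftrightarrow d$ and $\mathcal D$ [5,6] generate a group of order 16. It consists of the sign changes of $\mu,\nu,\nu_5$ and the exchange $\nu\leftrightarrow\nu_5$.

For fixed chemical potentials and $T\to\infty$, these symmetries and asymptotic freedom give
$$P(T,x)-P(T,0)=(\chi_{uu}-\chi_{ud})(\mu^2+\nu^2+\nu_5^2)+2\chi_{ud}\,\mu^2+P_4+o(1).$$
Here $P_4$ is the quartic term of the free gas,
$$P_4=\frac N{6\pi^2}\big[\mu^4+\nu^4+\nu_5^4+6(\mu^2\nu^2+\mu^2\nu_5^2+\nu^2\nu_5^2)\big].$$
The susceptibilities behave as [14]
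$$\chi_{uu}\simeq\frac{NT^2}3,\qquad\chi_{ud}\simeq-\frac{(N^2-1)(N^2-4)}{384N}\,T^2\Big(\frac g\pi\Big)^6\ln\frac1g .$$
The coupling $g(T)$ decreases only logarithmically. So for $N\ge3$ one has $\chi_{uu}\gg|\chi_{ud}|\gg1$ as $T\to\infty$, in units of the fixed chemical potentials.

Suppose two points have the same pressure at all sufficiently large $T$. Comparing the three scales in turn shows that they have the same $\mu^2+\nu^2+\nu_5^2$, the same $\mu^2$ and the same $\nu^2\nu_5^2$. They are therefore related by the group of order 16.

Hence every temperature-independent duality of the whole phase diagram, linear or not, acts on each point as sign changes and possibly $\mathcal D$. None of them takes $\mu\ne0$ to $\mu=0$.

## 5. Conclusions

Dualities of dense quark matter were first found in effective models [4], and the main one was then established in QCD [5,6]. We have asked whether further dualities exist, and whether any of them removes the sign problem. The results for $N\ge3$ colors are as follows.

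- In Wilson lattice QCD, the determinant is real on the planes $\mu=\nu=0$ and $\mu=\nu_5=0$. Everywhere else the sign problem is exponentially severe, at any coupling and any non-zero temperature.
- The dualities $\mu\leftrightarrow\nu$ and $\mu_5\leftrightarrow\nu_5$ are replaced by the inequalities (16) and (17), which stay strict in infinite volume.
- No linear duality of the lattice pressure changes $|\mu|$. In massless continuum QCD, the high-temperature expansion leaves only $\mathcal D$ and sign changes.

These results have limits. The rate $c$ is very small, and it vanishes as $N_t\to\infty$, so the lattice theorems do not bound the pressure difference in the continuum limit. Some decay with $N_t$ is unavoidable, since the two pressures are expected to agree at zero temperature below the pion threshold [12]. On the plane $\mu=\nu=0$ the real determinant may still change sign, and we have not studied this.

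The theorems do not exclude approximate equivalences at large $N$, or methods that change the integration variables or contour. They show that the exact dualities considered here cannot map QCD at non-zero baryon chemical potential to sign-free QCD with the same number of colors.
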